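\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nd}{\partial^\square}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\step}[2]{\medskip\noindent Step #1: \textit{#2}\\}

\begin{document}

\title{Singularities, Round Points and Lifespans for a System\\ Coupling Scaled Mean Curvature Flow and Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how solutions end when the scaled mean curvature flow $V=g(c)H$ is coupled to diffusion of the concentration $c$. For $g(c)=c^{-p}$ with $p>2/d$, Abels, B\"urger and Garcke found $d$-dimensional spheres that exist for all times. We show that, for every $p>0$ and in every dimension, each sphere is approximated by strictly convex hypersurfaces that become singular after an arbitrarily short time without collapsing. In contrast, if $g$ has a positive limit at infinity and satisfies a mild growth condition, every convex curve shrinks to a round point. For $g(c)=g_\infty+c^{-p}$, the Gage--Hamilton theorem therefore holds if and only if $g_\infty>0$. We also give a sharp bound for the lifespan of arbitrary closed hypersurfaces.
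\end{abstract}

\section{Introduction}

Let $\Gamma=(\Gamma_t)$ be an evolving closed hypersurface in $\R^{d+1}$ that carries a concentration $c>0$. This paper is about the system
\begin{subequations}\label{sys}
\begin{align}
V&=g(c)H,\qquad g(c):=G(c)-G'(c)c,\\
\nd c&=\Delta_\Gamma\big(G'(c)\big)+cHV,
\end{align}
\end{subequations}
where $V$ is the normal velocity, $H$ the mean curvature and $\nd$ the normal time derivative. It is a gradient flow of $\int_\Gamma G(c)$ at fixed mass $\int_\Gamma c$, and it is parabolic if $G''>0$ and $g>0$.

Abels, B\"urger and Garcke proved short time existence in \cite{ABG1} and compared \eqref{sys} with the usual mean curvature flow in \cite{ABG2}. They showed that the area decreases and that mean convexity persists, whereas embeddedness and, for $d\ge2$, convexity can be lost. Elliott, Garcke and Kov\'acs \cite{EGK} observed these effects numerically. The maximal existence time $T$ is determined in \cite[Section 3.2]{ABG2} for spheres with constant concentration. A sphere of radius $R$ and mass $M$ contracts to a point at
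\begin{align}\label{sphere}
T=\frac1d\int_0^R\frac{z}{g\big(M/(|S^d|z^d)\big)}\dd z,
\end{align}
which is infinite for $g(c)=c^{-p}$, $p>2/d$. To our knowledge, the end of the evolution has not been described for any other solution with non-constant $g$. Under the usual flow, all convex hypersurfaces shrink to round points, by the theorems of Gage and Hamilton \cite{GH} and Huisken \cite{Hu}. We ask whether this remains true for \eqref{sys}, and whether the spheres are representative.

\subsection{The Role of the Energy Density}

Since $g'=-cG''<0$, the limit $g_\infty:=\lim_{c\to\infty}g(c)\ge0$ exists. The model family is
\begin{align}\label{family}
G(c)=g_\infty+\frac{c^{-p}}{1+p}+\text{const}\cdot c,\qquad g(c)=g_\infty+c^{-p},\qquad p>0.
\end{align}
The example of \cite{ABG2} is the case $g_\infty=0$, $p>2/d$. We prove the following.
\begin{itemize}
\item \emph{Singularities} (Theorem \ref{sing}). Let $g(c)=c^{-p}$ for large $c$, with any $p>0$ and any $d\ge1$. Arbitrarily close to each sphere with constant concentration there are smooth, strictly convex data whose curvature blows up in arbitrarily short time, while the surface is still close to the sphere. So the round point theorems fail, and the infinite existence time of \cite{ABG2} is unstable.
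\item \emph{Round points} (Theorem \ref{round}). If $g_\infty>0$ and $c^2G''(c)$ is bounded for large $c$, every convex curve with any positive concentration shrinks to a round point.
\item \emph{Lifespans} (Theorem \ref{life}). If $\liminf_{c\to\infty}c^{1/d}g(c)>0$, every closed immersed hypersurface has a finite lifespan. If $g^{-d}$ is concave, \eqref{sphere} is the largest possible lifespan for given mean width and mass.
\end{itemize}
Curves are the only case in which convexity is preserved. For them, the first two results settle the round point question on the whole family \eqref{family}.

Some questions remain open. Closeness in Theorem \ref{sing} means $C^1$ for the surface and $L^1$ for the concentration, and we make no claim for stronger norms. We do not treat round points for $d\ge2$, or functions $g$ that tend to zero more slowly than every power. For $g=c^{-p}$ with $1/d<p<2/d$, spheres have finite lifespans, but we do not know whether all closed hypersurfaces do.

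\subsection{The Mechanism of Singularity Formation}

We describe the idea informally. At high concentration, diffusion of $c$ is much slower than diffusion of curvature. The velocity is then nearly constant across a narrow band, and $\sigma=g(c)$ nearly solves $\partial_t\sigma=-pV^2$. A parabolic profile of $\sigma$ is therefore lowered rigidly until its vertex reaches zero. Making this rigorous requires control of infinitely many scales, because $V$ and the opening of the parabola may both tend to zero.

A similar feedback occurs in models of adiabatic shear bands \cite{DH,KOT}. Controlling a profile through high derivatives, which are damped under zooming, is a common device in the analysis of stable blow-up. The proof of Theorem \ref{life} uses the contact set idea of Aleksandrov, Bakelman and Pucci, cf.\ \cite{Tso}. The proof of Theorem \ref{round} borrows Moser's logarithmic test function \cite{Mo}. For round points under a prescribed ambient force, see \cite{CWW}.

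\section{Preliminaries}

\subsection{Geometric Setting}

\begin{ass}\label{ass}
$G\in C^\infty((0,\infty))$ satisfies $G''>0$ and $g>0$. The closed immersed hypersurface $\Gamma_0$ and the function $c_0>0$ are smooth, and $(\Gamma,c)$ is the solution of \eqref{sys} on its maximal interval $[0,T)$.
\end{ass}

The system does not depend on the orientation. Unlike \cite{ABG2}, we use the inner normal, so that spheres have $H>0$ and $V>0$. We write $h$ for the second fundamental form and $\mu=G'(c)$. Recall that $\nd H=\Delta_\Gamma V+|h|^2V$ and that the area element changes at the rate $-VH$. The system is invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$. By the maximum principle, the convex hull of $\Gamma_t$ shrinks.

\begin{proposition}[{\cite{ABG1}, \cite[Sections 2.2, 3.3 and 3.6]{ABG2}}]
The solution exists for a short time and is unique, so it keeps the symmetries of the data. The mass is constant and $\min c$ is non-decreasing. If $H\ge0$ initially, then $H>0$ for $t>0$.
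\end{proposition}

\subsection{Regularity and Continuation}

\begin{lemma}[Regularity]\label{reg}
If $|h|$, $c$ and $1/c$ are bounded on a space-time region, then all derivatives of $h$ and $c$ are bounded on smaller regions. This holds up to $t=0$, with constants that also depend on local bounds for the derivatives of the data. If $T<\infty$, then $|h|$ is unbounded on $[0,T)$.
\end{lemma}

\begin{proof}
On cylinders of a fixed size, $\Gamma$ is the graph of a function $y$ with $y_t$ and $D^2y$ bounded. Hence $Dy$ is H\"older continuous. We have
\[
y_t=g(c)a^{ij}(Dy)y_{ij},\qquad \mu_t=G''(c)a^{ij}(Dy)\mu_{ij}+b^i\mu_i+f,
\]
where $b^i$ and $f$ are smooth functions of $c$, $Dy$ and $D^2y$. The Krylov--Safonov estimate shows that $\mu$ is H\"older continuous. Schauder estimates, applied to the two equations in turn, give all higher bounds \cite[Chapters IV and VII]{Li}.

If $T<\infty$ and $|h|$ is bounded, the maximum principle gives $\min c_0\le c\le e^{Ct}\max c_0$. The solution then has a smooth limit at $T$ and can be continued, a contradiction.
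\end{proof}

\section{Properties of Solutions}

\subsection{Finite Lifespans}

Let $w(t)$ be the mean over $\xi\in S^d$ of the support function $\max_{x\in\Gamma_t}\xi\cdot x$. This is half the mean width of the convex hull, and it equals the radius for a sphere.

\begin{theorem}[Bound for the Lifespan]\label{life}
Suppose Assumptions \ref{ass} hold and $g^{-d}\le\phi$ for a concave function $\phi$ on $(0,\infty)$. Then, with $M=\int_{\Gamma_0}c_0$,
\[
T\le\frac1d\int_0^{w(0)}z\,\phi\Big(\frac{M}{|S^d|z^d}\Big)^{1/d}\dd z<\infty .
\]
Such a $\phi$ exists if and only if $\liminf_{c\to\infty}c^{1/d}g(c)>0$. If $g^{-d}=\phi$, spheres with constant concentration give equality.
\end{theorem}

\begin{proof}
Write $\langle\cdot\rangle$ for the mean over $S^d$. For each $\xi$, choose measurably a point at which $\xi\cdot x$ is maximal. There the principal curvatures, taken with respect to $-\xi$, are non-negative. By Sard's theorem their product is positive for almost every $\xi$, and we call it $1/J$. Different $\xi$ give different points on the boundary of the convex hull. The area formula and Proposition \ref{facts}(i) yield
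\[
\langle J\rangle\le w^d,\qquad \langle cJ\rangle\le M/|S^d|.
\]
The support function is locally Lipschitz in time, and its derivative is $-gH$ at the chosen point almost everywhere. The inequality of arithmetic and geometric means and H\"older's inequality give
\[
-w'\ge d\,\langle gJ^{-1/d}\rangle\ge d\,\langle Jg^{-d}\rangle^{-1/d}.
\]
As $\phi$ is positive and concave, $(J,q)\mapsto J\phi(q/J)$ is concave and non-decreasing in both variables. Hence $\langle Jg^{-d}\rangle\le w^d\phi\big(M/(|S^d|w^d)\big)$. Separating variables and using $w>0$, we obtain the bound. It is finite because $\phi(c)\le C(1+c)$.

The increasing function $g^{-d}$ has a concave majorant exactly if it grows at most linearly. The last claim is \eqref{sphere}.
\end{proof}

\subsection{Convergence to Round Points}

\begin{ass}\label{ass2}
In addition to Assumptions \ref{ass}, $d=1$, the curve $\Gamma_0$ bounds a convex domain, $g_\infty>0$ and $\sup_{c\ge1}c^2G''(c)<\infty$.
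\end{ass}

Since $\int_1^\infty cG''\dd c\le g(1)$, the last condition holds automatically if $G''$ is monotone for large $c$. The curves $\Gamma_t$ bound nested convex domains $\Omega_t$ of area $\mathcal A(t)$ and perimeter $L(t)$. We write $\kappa=H$ and use the arc length $s$. With $g_0=g(\min c_0)$ we have $g_\infty\le g\le g_0$, so
\begin{align}\label{area}
2\pi g_\infty\le-\mathcal A'\le2\pi g_0
\end{align}
and $T<\infty$. Adding a linear function to $G$ does not change \eqref{sys}, so we may assume $G'(\infty)=0$. Then $G''$, $c^2G''$, $\mu$ and $G=g+c\mu$ are bounded along the solution. In this subsection, $C$ may depend on $G$ and $\min c_0$. The next lemma needs no upper bound for $c$.

\begin{lemma}[Continuity of the Velocity]\label{cont}
Suppose Assumptions \ref{ass2} hold and $V\le K$ on $[t_0-3K^{-2},t_0]\subset[0,T)$. Then, at time $t_0$,
\[
|V(s)-V(s')|\le CK\big(K|s-s'|\big)^{1/2}\qquad\text{for }|s-s'|\le1/K.
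\]
If moreover $\max V(t_0)=K$, the tangent turns by at least $1/C$ on an arc of length at most $1/K$.
\end{lemma}

\begin{proof}
Rescale so that $K=1$ and the time interval is $[-3,0]$. A dot denotes $\nd$. As $\kappa\le C$, arcs moving in the normal direction change their length by a bounded factor. Given an arc of length at most $1$ at time $0$, we can thus choose a cutoff $0\le\chi\le1$ that equals $1$ on it and vanishes at $t=-3$. We can arrange that $|\chi_s|+|\dot\chi|\le C$ and that its support has length at most $C$.

Using $\mu_{ss}=\dot c-cV\kappa$ and $\dot\mu=G''\dot c$, integration by parts and Young's inequality give
\begin{align*}
\ddt\int\chi^2G&\le-\frac12\int\chi^2\mu_s^2+C,\\
\ddt\int\chi^4\mu_s^2&\le-\int\chi^4G''\dot c^2+C\int\chi^2\mu_s^2+C\int\chi^4c^2G''.
\end{align*}
Hence $\iint\chi^4G''\dot c^2\le C$. Since $\dot g^2=c^2G''\cdot G''\dot c^2$, we obtain $\dot V=gV_{ss}+f$, where $f=g\kappa^2V+\kappa\dot g$ satisfies $\iint\chi^4f^2\le C$. Finally,
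\[
\ddt\int\chi^6V_s^2\le-g_\infty\int\chi^6V_{ss}^2+C\int\chi^4(V_s^2+f^2),\qquad \int\chi^4V_s^2\le\varepsilon\int\chi^6V_{ss}^2+C_\varepsilon .
\]
So $\int\chi^6V_s^2\le C$ at time $0$, which proves the first claim. For the second, $V\ge1/2$ on an arc of length $1/C$, and $\kappa\ge V/g_0$.
\end{proof}

\begin{theorem}[Round Points]\label{round}
Under Assumptions \ref{ass2}, the curves shrink to a point $x_0$ as $t\to T<\infty$, and $\min c\to\infty$. The rescaled curves $(\Gamma_t-x_0)/\sqrt{2g_\infty(T-t)}$ converge to the unit circle in $C^2$.
\end{theorem}

\begin{proof}
\mbox{}

\step{1}{The area tends to zero}
Otherwise all $\Omega_t$ contain a fixed disc. The curves are then covered by finitely many graphs $y(x,t)$ over fixed intervals, with bounded slopes. The slope solves the uniformly parabolic equation $(y_x)_t=\big(g(1+y_x^2)^{-1}y_{xx}\big)_x$. By the De Giorgi--Nash--Moser theorem it is uniformly H\"older continuous up to $T$.

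By Lemma \ref{reg}, there are times at which $\max V$ exceeds all its earlier values and is arbitrarily large. At these times Lemma \ref{cont} contradicts the H\"older bound. Hence $\mathcal A\to0$, and by \eqref{area} the area is comparable to $T-t$. We place the origin at a point $x_0\in\bigcap_t\overline{\Omega_t}$.

\step{2}{There are arbitrarily late times with $L^2\le C(T-t)$}
Fix $t_0$, let $b$ be the minimal width of $\Omega_{t_0}$, and let $\Lambda$ be a large constant. If $T-t_0\le\Lambda b^2$, Proposition \ref{facts}(ii) gives $L\le C\mathcal A/b\le C\sqrt{\Lambda(T-t_0)}$ at time $t_0$.

Otherwise put $t_1=T-\Lambda b^2$ and choose coordinates with $\Omega_{t_0}\subset\{|y|\le b\}$. Let $[x^-(t),x^+(t)]$ be the projection of $\overline{\Omega_t}$ to the $x$-axis. Since $V\ge g_\infty\kappa$, comparison with a grim reaper gives
\[
\Omega_{t'}\subset\big\{x\le x^+(t)+b+b\log\cos(y/b)-g_\infty(t'-t)/b\big\},\qquad t_0\le t\le t'<T.
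\]
These sets contain the origin. Letting $t'\to T$ and arguing likewise on the left, we find for $\Lambda\ge2/g_\infty$ that
\[
\pm x^\pm(t)\ge\xi(t):=g_\infty(T-t)/(2b)\qquad\text{on }[t_0,t_1].
\]
The length $\varphi(x,t)$ of the vertical chord of $\Omega_t$ at $x$ is concave in $x$ and satisfies $\varphi_t\ge g_0\varphi_{xx}$. At time $t_0$, Proposition \ref{facts}(ii) gives $\max\varphi\ge b$ and $x^+-x^-\le2\mathcal A/b\le C\xi$. By concavity, $\varphi(x,t_0)\ge b/C_1$ for $|x|\le\xi(t_0)/2$, with $C_1$ independent of $\Lambda$. With $k=g_\infty/(4g_0b)$, the function
\[
\frac b{C_1}\Big(1-2e^{-g_0k^2(T-t)}\cosh kx\Big)
\]
solves $\psi_t=g_0\psi_{xx}$ and is negative for $|x|=\xi(t)/2$. It therefore lies below $\varphi$. For large $\Lambda$ we obtain $\varphi(0,t_1)\ge b/(2C_1)$. Then $x^+-x^-\le C\Lambda b$ at time $t_1$, and so $L(t_1)^2\le C\Lambda(T-t_1)$.

We now fix $\Lambda$. As $L$ is decreasing, $L\to0$.

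\step{3}{The concentration tends to infinity}
Suppose $\min c\uparrow c_*<\infty$. For small $\eta>0$ set $z=c-c_*+2\eta$. Let $F(c)=z-1-\log z$ for $0<z\le1$ and $F(c)=0$ for $z\ge1$. At late times, $\min z\in[\eta,2\eta]$. Also $\max z\ge1$, because the mass is constant and $L\to0$. Since $F-cF'\ge0$,
\[
\ddt\int F(c)=-\int F''G''c_s^2-\int(F-cF')V\kappa\le-\frac1{C_*}\int_{\{z<1\}}\frac{z_s^2}{z^2}\le-\frac{\log^2(2\eta)}{C_*L},
\]
with $C_*$ independent of $\eta$. We integrate from a late time given by Step 2 to $T$, and use $0\le F\le|\log\eta|$. This yields $\log^2(2\eta)\le CC_*|\log\eta|$, which is false for small $\eta$. Hence $\min c\to\infty$, and $g(c)\to g_\infty$ uniformly.

\step{4}{Roundness}
Put $I=L^2/\mathcal A$. Let $t_n\to T$ with $I(t_n)$ bounded, and rescale parabolically so that $\Omega_{t_n}$ has unit area. A subsequence converges to a convex body $\Omega^*$. Let $\Omega^*_\tau$ be its evolution under $V=g_\infty\kappa$. By Step 3 and comparison with dilates of $\Omega^*_\tau$, the rescaled solutions converge to $\Omega^*_\tau$ in the Hausdorff metric, locally uniformly before its extinction. By Proposition \ref{facts}(iii), the isoperimetric ratio of $\Omega^*_\tau$ decreases to $4\pi$. With Step 2, this gives $\liminf I=4\pi$.

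Suppose $\limsup I>4\pi+2\varepsilon$. Then there are arbitrarily late intervals $[t_n,t_n']$ on which $I\ge4\pi+\varepsilon$, with $I(t_n)=4\pi+\varepsilon$ and $I(t_n')=4\pi+2\varepsilon$. By the convergence just shown, for some large $n$ the ratio falls below $4\pi+\varepsilon$ after $t_n$ before it can reach $4\pi+2\varepsilon$. This is a contradiction, so $I\to4\pi$.

Every limit $\Omega^*$ is thus a disc. It is centred at the origin, since all $\overline{\Omega^*_\tau}$ contain the origin. As $\mathcal A=(2\pi g_\infty+o(1))(T-t)$, the rescaled curves converge to the unit circle in the Hausdorff metric, and by convexity in $C^1$.

If $\sqrt{T-t}\max V$ were unbounded, we could apply Lemma \ref{cont} at its record times and contradict this convergence. So it is bounded. By the same lemma, the rescaled velocities are equicontinuous. Since $g\to g_\infty$, the rescaled curvatures converge uniformly to $1$.
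\end{proof}

\subsection{Formation of Singularities}

\begin{theorem}[Singularities before Collapse]\label{sing}
Let $d\ge1$ and $p>0$, and let $G$ be as in Assumptions \ref{ass} with $g(c)=c^{-p}$ for all large $c$. Let $S$ be a round sphere and $\bar c,\delta>0$. There are a smooth, strictly convex, closed hypersurface $\Gamma_0$ and a smooth $c_0\ge\bar c$ with $\int_{\Gamma_0}(c_0-\bar c)<\delta$ such that
\begin{enumerate}
\item[(i)] $T<\delta$, and $\Gamma_t$ is $\delta$-close to $S$ in $C^1$ for all $t\in[0,T)$;
\item[(ii)] $|h|$ and $c$ are unbounded on $[0,T)$, but bounded outside every neighbourhood of an equatorial hyperplane.
\end{enumerate}
\end{theorem}

We first set up the construction. By scaling, $S$ is the unit sphere.

\paragraph{The equations in the mass variable.}
Write points as $(x',z)\in\R^d\times\R$ and put $\varrho=|x'|$. Our data are invariant under $O(d)$ and under $z\mapsto-z$. Let $s$ be the signed arc length of the profile curve, measured from the equator $z=0$. Define $\theta$ by $\varrho_s=-\sin\theta$, $z_s=\cos\theta$ and $\theta(0)=0$. Then
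\begin{align}\label{geom}
H=\theta_s+(d-1)\frac{\cos\theta}\varrho,\qquad|h|^2=\theta_s^2+(d-1)\frac{\cos^2\theta}{\varrho^2}.
\end{align}
We put
\[
\sigma=g(c),\qquad\ell=1/c,\qquad A=\varrho^{d-1},\qquad\alpha=V^2/\sigma,\qquad m=\int_0^sAc\dd s.
\]
Thus $\partial_s=A\ell^{-1}\partial_m$ and $\Delta_\Gamma f=\ell^{-1}(A^2\ell^{-1}f_m)_m$. Since $\mu_s=-\ell\sigma_s$, we have $\nd m=-A^2\sigma_m$. The time derivative at fixed $m$ is therefore $\partial_t=\nd+A^2\sigma_m\partial_m$. Where $\sigma=\ell^p$, the system gives
\begin{align}
\sigma_t&=p\sigma(A^2\sigma_m)_m+A^2\sigma_m^2-pV^2,\label{sig}\\
\nd V&=\sigma\Delta_\Gamma V+\big(p(A^2\sigma_m)_m+\sigma|h|^2-p\alpha\big)V.\label{vel}
\end{align}

\paragraph{The initial data.}
Let $N$ be large. Choose $r_0>0$ so that $r_0$, $r_0^{1+2/p}$ and $r_0^{4/p}$ are at most $N^{-2}$, that $40r_0^2<g(\bar c)$, and that $g(c)=c^{-p}$ whenever $g(c)\le40r_0^2$. Put $r_j=2^{-j}r_0$. Fix a smooth, even, convex function $\phi$ with $\phi(z)=|z|$ for $|z|\ge1$. For a large integer $J$ and $\bar s=r_J^{1+2/p}$, let
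\[
\Gamma_0=\Big\{\varrho^2+z^2+\frac2N\,\bar s\,\phi(z/\bar s)=1\Big\}.
\]
This is a strictly convex lens with a smoothed crease of angle about $2/N$. In particular, $V>0$ along the flow. We prescribe
\[
\sigma(m,0)=\psi(m)(r_J^2+m^2)+(1-\psi(m))\,g(\bar c),
\]
where $\psi$ is an even cutoff with $\psi=1$ for $|m|\le2r_0$ and $\psi=0$ for $|m|\ge3r_0$. Integrating $m_s=Ac_0$ defines a smooth $c_0\ge\bar c$ with $\int(c_0-\bar c)\le Cr_0$.

\paragraph{The scales.}
Put $a(t)=\sigma(0,t)$ and $\beta(t)=\frac12\sigma_{mm}(0,t)$. Let $t_j$ be the first time with $a\le\beta r_j^2$. Thus $t_j=0$ for $j\le J$. Whenever $t_j$ exists, define
\[
\beta_j=\beta(t_j),\qquad\lambda_j=\beta_jr_j^2,\qquad s_j=\lambda_j^{1/p}r_j,\qquad\tau_j=s_j^2/\lambda_j,\qquad v_j=\lambda_j/s_j.
\]
The last four numbers are the units of $\sigma$, arc length, time and velocity at level $j$. Note that $a(t_j)\le\lambda_j$, with equality for $j\ge J$.

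Given $t^*<T$, only finitely many $t_j$ lie in $[0,t^*]$, and we consider only these $j$. Set
\[
R_j=\{|m|\le r_j,\ t_j\le t\le t^*\},\qquad Q_j=\overline{R_j\setminus R_{j+1}},
\]
where $R_{j+1}=\emptyset$ for the last index. So $Q_j$ consists of the core $|m|\le r_j$ until time $t_{j+1}$, and of $r_{j+1}\le|m|\le r_j$ afterwards. Time slices are written $R_j(t)$ and $Q_j(t)$. Finally, let
\[
P_j=\int_{t_j}^{t^*}\sup_{R_j(t)}V^2\dd t,\qquad D_j=s_j\iint_{Q_j}V_s^2\dd s\dd t.
\]
We use the following bootstrap conditions on $[0,t^*]$.
\begin{enumerate}
\item[(B1)] $\beta_j\le2$ and $|\beta_{j+1}/\beta_j-1|\le\varepsilon_p$.
\item[(B2)] On $Q_j$ we have $\lambda_j/20\le\sigma\le20\lambda_j$, $V\le v_j$, and $|\partial_m^i\sigma|\le20\lambda_jr_j^{-i}$ for $1\le i\le4$.
\item[(B3)] $D_j\le\lambda_j$.
\item[(B4)] $\varrho\ge\frac12$ on $R_0$. On $\{|m|\ge r_0\}$, the function $|h|+c$ is at most twice its initial maximum over this set.
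\end{enumerate}
Put $\gamma=p/(p+2)$. We fix $\varepsilon_p>0$ so small that (B1) has the following consequences: $\lambda_{j+1}\le\lambda_j/2$; the sequences $s_j$, $\tau_j$ and $\lambda_j^3r_j^{-4}$ decrease geometrically; and $\lambda_jr_j^{-3}$ and $v_js_j^{-\gamma}$ increase geometrically. This is possible because for constant $\beta_j$ the last sequence is a multiple of $\lambda_j^{-1/p}$. In particular, $s_j$, $\tau_j$ and $\lambda_j^{2/p}$ are at most $N^{-2}$.

From now on, $C$ depends only on $d$, $p$ and $\phi$, whereas $C_N$ may also depend on $N$, $G$ and $\bar c$. The letter $\eta$ denotes quantities that become arbitrarily small if first $N$ is chosen large and then a time $T_*=T_*(N)\le1$ is chosen small. All estimates are uniform in $j$, in $t^*\le T_*$ and in large $J$. At $t=0$, the construction gives
\begin{align}\label{init}
r_j^i|\partial_m^iV|\le Cv_j/N\qquad\text{on }Q_j(0),\quad0\le i\le6.
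\end{align}
Indeed, the crease contributes $\lambda_J/(N\bar s)=v_J/N$ on $|m|\le Cr_J$, and the remaining curvature contributes $\lambda_j=s_jv_j$.

\begin{lemma}[Control of All Scales]\label{boot}
For $N$ large, $T_*$ small and all large $J$, conditions (B1)--(B4) hold for every $t^*<\min\{T,T_*\}$. Moreover, $P_j\le C\lambda_j$ and $|\theta|\le C/N$ on $R_0$.
\end{lemma}

\begin{proof}
The conditions hold strictly for $t^*=0$. We assume them on $[0,t^*]$ and improve them.

\step{1}{First consequences}
By (B2) and (B4), $|h|$, $c$ and $1/c$ are at most $C_N$ on $\{|m|\ge r_5\}$. The data on this set are smooth uniformly in $J$. By Lemma \ref{reg}, the solution and each of its derivatives that we use change by at most $C_NT_*$ on $\{|m|\ge r_4\}$.

By (B2), $|s|\le Cs_j$ on $R_j$, and $|s|\ge s_j/C$ on $R_j\cap\{|m|\ge r_{j+1}\}$. Thus $R_0(t)$ has length at most $CN^{-2}$, and its end points have hardly moved. This improves (B4). Since $|\theta|\le C/N$ at the end points and $H>0$, \eqref{geom} gives
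\begin{align}\label{angle}
\int_{R_0(t)}H\dd s\le\frac CN,\qquad|\theta|\le\frac CN\quad\text{on }R_0.
\end{align}
By (B1) and (B2), $|(A^2\sigma_m)_m|+\sigma_m^2/\sigma\le C$ on $R_0$. Hence \eqref{sig} reads $\sigma_t=O(\sigma)-pV^2$. At $m=0$, the positivity of $a$ now yields
\begin{align}\label{centre}
a(t)\le(1+\eta)\lambda_j\quad\text{for }t\ge t_j,\qquad\int_{t_j}^{t^*}V(0,t)^2\dd t\le C\lambda_j.
\end{align}
We integrate $V_s$ across the sets $Q_i(t)$, $i\ge j$, and use the Cauchy--Schwarz and Minkowski inequalities to get
\begin{align}\label{osc}
\Big(\int_{t_j}^{t^*}\sup_{R_j(t)}|V-V(0,t)|^2\dd t\Big)^{1/2}\le C\sum_{i\ge j}\sqrt{D_i}.
\end{align}
Together with (B3) and \eqref{centre}, this proves $P_j\le C\lambda_j$.

\step{2}{Pointwise estimates for the velocity}
Let $j\ge1$. If $j>J$, then $a$ falls from $\lambda_{j-1}$ to $\lambda_j$ on $[t_{j-1},t_j]$, at a rate of at most $C\lambda_j/\tau_j$. So $t_j-t_{j-1}\ge c_1\tau_j$ with $c_1=1/C$. For every $j\ge1$ and $(m_0,t')\in Q_j$, the box
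\[
\mathcal B=\{|m-m_0|\le r_{j+2},\ t'-c_1\tau_j\le t\le t',\ t\ge0\}
\]
therefore lies in $Q_{j-1}\cup Q_j\cup Q_{j+1}$.

We remove the second derivative of $\sigma$ from \eqref{vel}. Put $W=e^{f(\sigma)}V$ with $f=-\frac p2\log(1-p\ell^2)$. Then $p+p\sigma f'-\sigma f'\ell^{-2}=0$, and consequently
\begin{align}\label{W}
W_t&=\sigma\Delta_\Gamma W+A^2\sigma_m(1-2\sigma f'\ell^{-2})W_m+b_0W,\\
b_0&=\sigma|h|^2-p(1+\sigma f')\alpha+A^2\sigma_m^2\ell^{-2}\big(\sigma f'^2-\sigma f''+f'/p\big).\notag
\end{align}
Measure $m$, $t$, $\sigma$ and $V$ in the units $r_j$, $\tau_j$, $\lambda_j$ and $v_j$. By (B2), equation \eqref{W} is then uniformly parabolic on $\mathcal B$, with bounded coefficients and a Lipschitz leading coefficient. The coefficients involve only $\sigma$, $\sigma_m$, $V$, $\varrho$ and $\theta$. By \eqref{geom}, $\theta$ gains one $m$-derivative over $V$, and $\varrho$ gains two.

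We apply the interior $W^{2,1}_q$ estimates with $q>3$ \cite[Chapter VII]{Li} successively to \eqref{W} and its first three $m$-derivatives. On a smaller box, this bounds four $m$-derivatives of $W$ and three $m$-derivatives of all coefficients. Regarding \eqref{W} now as a linear equation, the same estimates give
\begin{align}\label{lin1}
\sum_{i=0}^4|\partial_m^iV|\le C\|V\|_{L^1(\mathcal B)}\le C/N
\end{align}
on a smaller box. The last inequality is \eqref{angle}.

In these units, $b_0$ and its first three $m$-derivatives are then $O(N^{-2})$. The same holds for $f$ and its first four $m$-derivatives. The equation for $W_m$ has the right hand side $(b_0W)_m$, so a further application of the linear estimates gives
\begin{align}\label{lin2}
\sum_{i=1}^4|\partial_m^iV|(m_0,t')\le C\big(\|V_m\|_{L^2(\mathcal B)}+N^{-2}\|V\|_{L^2(\mathcal B)}\big).
\end{align}
If $t'<c_1\tau_j$, we use instead the estimates up to the initial time. By \eqref{init}, the bound $C/N$ in \eqref{lin1} remains valid. For $j=0$ it follows from Step 1. In the original units we have thus shown that, on $Q_j$,
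\begin{align}\label{point}
r_j^i|\partial_m^iV|\le\frac{Cv_j}N\quad(i\le4),\qquad1+\alpha\le\frac C{N^2\tau_j},\qquad r_j^i|\partial_m^iA|\le C\quad(i\le5).
\end{align}
Now multiply the first inequality in \eqref{lin1} by \eqref{lin2} and integrate in $t'$. For $t'<c_1\tau_j$ use \eqref{point} and $v_j^2\tau_j=\lambda_j$. With $P_{j-1}\le C\lambda_j$, we obtain for $1\le i\le4$ and $j\ge1$
\begin{align}\label{source}
r_j^i\int\sup_{Q_j(t)}|\partial_m^i(V^2)|\dd t\le C\sqrt{\lambda_j(D_{j-1}+D_j+D_{j+1})}+CN^{-2}\lambda_j.
\end{align}
For $j=0$, the left hand side is at most $C_NT_*$.

\step{3}{The velocity is nearly constant on each scale}
We claim that
\begin{align}\label{D}
D_j\le\eta\lambda_j.
\end{align}
Let $w=w(s)$ be one of the weights of Lemma \ref{hardy}, with parameters $b\in\{0,1\}$ and $s_*>0$. Consider $E=\int\alpha w\dd s$, where the integral is over $0\le m\le r_0$. We use \eqref{sig}, \eqref{vel}, $\nd(\mathrm ds)=-V\theta_s\dd s$ and $|V\theta_s|\le C(\alpha+\sigma)$. Integration by parts gives
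\[
E'+2\int wV_s^2\le-\int w'(V^2)_s+C\int\Big(w\alpha(1+\alpha)+wV|V_s|+|w'|\,\alpha\,|\nd s|\Big)+C_Nw|_{m=r_0}.
\]
There is no boundary term at $s=0$, by symmetry. Lemma \ref{hardy} absorbs the first term on the right, up to $2V(0,t)^2/s_*$.

Fix a time interval $[t',t'']$, and let $w_i$ be the supremum of $w$ on the part of $Q_i$ within it. Since $P_i\le C\lambda_i$, we have $\iint_{Q_i}\alpha\dd s\dd t\le Cs_i$. Summing over the inner levels also gives $\int\sup_{Q_i(t)}|\nd s|\dd t\le Cs_i$. The variation of $w$ on $Q_i(t)\cap\{s\ge0\}$ is at most $2w_i$. Hence \eqref{point} and $s_i/\tau_i=v_i$ yield, over this time interval,
\[
\sup_t\int_{Q_i(t)}\alpha w+\iint_{Q_i}\big(w\alpha(1+\alpha)+|w'|\alpha|\nd s|\big)\le CN^{-2}w_iv_i.
\]
By (B3), also $\iint_{Q_i}wV|V_s|\le Cw_i\lambda_i\le CN^{-2}w_iv_i$. For small $T_*$, the boundary term contributes at most $N^{-2}w_0v_0$. Altogether,
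\begin{align}\label{energy}
\int_{t'}^{t''}\!\!\int wV_s^2\dd s\dd t\le\frac C{N^2}\sum_iw_iv_i+\frac C{s_*}\int_{t'}^{t''}V(0,t)^2\dd t.
\end{align}
We apply this twice, with a large integer $k$.

On $[t_j,t_{j+k}]$, or on $[t_j,t^*]$ if $t_{j+k}$ is not reached, take $b=1$ and $s_*=2^ks_j$. If this interval has positive length, only levels $i\le j+k$ occur in it. We have $w_i\le C\min\{1,(2^ks_j/s_i)^\gamma\}$, and $v_is_i^{-\gamma}$ increases geometrically. So the sum in \eqref{energy} is at most $C_kv_j$. By \eqref{centre}, the last term is at most $C2^{-k}v_j$.

On $[t_{j+k},t^*]$ take $b=0$ and $s_*=s_j$. Now $w_i\le C\min\{s_i/s_j,(s_j/s_i)^\gamma\}$, so the sum is at most $Cv_j$. The last term is at most $C\lambda_{j+k}/s_j\le C2^{-k}v_j$.

In both cases $w\ge1/C$ on the relevant part of $Q_j$. Hence $D_j\le(C_kN^{-2}+C2^{-k})\lambda_j$. Choosing first $k$ and then $N$ large proves \eqref{D}.

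\step{4}{The profile of $\sigma$ remains a parabola}
Differentiating \eqref{sig} and using (B1), (B2) and \eqref{point}, we find on $Q_l$
\begin{align}\label{low}
\partial_t\partial_m^i\sigma=-p\,\partial_m^i(V^2)+O(\lambda_l^2r_l^{-i-2}),\qquad i=0,1,2.
\end{align}
For $i=3,4$, the function $\zeta=\partial_m^i\sigma$ satisfies on $Q_l$
\[
\mathcal L\zeta:=\zeta_t-p\sigma A^2\zeta_{mm}-b_i\zeta_m=-p\,\partial_m^i(V^2)+O(\lambda_l^2r_l^{-i-2}),\qquad|b_i|\le C\lambda_l/r_l.
\]
Here $\lambda_l^2r_l^{-2}\le2\lambda_l$ by (B1). By \eqref{source} and \eqref{D}, for $1\le i\le4$ the supremum of the right hand side over $Q_l(t)$ has time integral at most $\eta\lambda_lr_l^{-i}$.

Fix $j$ and put $\omega=\big(\sigma/(\sigma+\lambda_j)\big)^2$. This is increasing in $\sigma$, and $\sigma_t\le C\sigma$. Therefore $\mathcal L\omega\le C\omega$ and $\sigma\omega_m^2\le C\omega^2$. At an interior positive maximum of $\pm\omega\zeta$ it follows that
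\[
\partial_t(\pm\omega\zeta)\le C\omega|\zeta|+\omega|\mathcal L\zeta|.
\]
Initially $\zeta=0$ on $R_0$, and $|\zeta|\le C_NT_*$ at $|m|=r_0$. The maximum principle gives
\[
\sup_{R_0}\omega|\zeta|\le C_NT_*+\eta\sum_l\min\{1,\lambda_l^2/\lambda_j^2\}\,\lambda_lr_l^{-i}\le\eta\lambda_jr_j^{-i}.
\]
Since $\omega\ge1/C$ on $Q_j$, we conclude that $|\partial_m^i\sigma|\le\eta\lambda_jr_j^{-i}$ on $Q_j$ for $i=3,4$.

In particular, $|\sigma_{mm}(m,t_j)-2\beta_j|\le\eta\beta_j$ for $|m|\le r_j$. For $j\le J$ this is clear from the data. If $(m,t)\in Q_j$, then $\{m\}\times[t_j,t]\subset Q_j$. We integrate \eqref{low} along this segment. For $i=0$, we subtract the equation at $m=0$ and use \eqref{centre}, \eqref{osc} and \eqref{D}. Thus, on $Q_j$,
\begin{align}\label{parabola}
\big|\partial_m^i\big(\sigma-a(t)-\beta_jm^2\big)\big|\le\eta\lambda_jr_j^{-i},\qquad0\le i\le4.
\end{align}
This gives $|\beta_{j+1}/\beta_j-1|\le\eta$. At a point of $Q_j$, either $|m|\ge r_j/2$, or $t\le t_{j+1}$ and $a\ge\beta r_{j+1}^2\ge(1-\eta)\lambda_j/4$. Together with \eqref{centre}, we obtain on $Q_j$
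\begin{align}\label{improved}
\lambda_j/5\le\sigma\le3\lambda_j,\qquad|\partial_m^i\sigma|\le3\lambda_jr_j^{-i}\quad(1\le i\le4).
\end{align}

\step{5}{The upper bound for $\beta$}
The small changes of $\beta_j$ could add up, so we need a sign. At $m=0$ put $Z=\ell^2V^2/(A^2\sigma)$. By (B1) and \eqref{point}, $Z\le CN^{-2}$. At $m=0$ we have $V_m=\sigma_m=0$, $A_t=O(V)$ and $\sigma|h|^2=\alpha+O(1+V)$. Equations \eqref{sig} and \eqref{vel} give
\[
Z'=2VV_{mm}+Z\big(2(1-p)\alpha-(2-p)\alpha+O(1+V)\big)\le2VV_{mm}+CZ,
\]
because the coefficient of $\alpha$ is $-p$ and $V=\sqrt{\sigma\alpha}$. By \eqref{low}, $2\beta'=-2pVV_{mm}+O(1)$. Therefore $(2\beta+pZ)'\le C$, and $\beta\le1+\eta$.

All conditions have now been strictly improved. At a time $t_{j+1}$, the bounds \eqref{point} and \eqref{improved} for $Q_j$ also imply (B2) strictly on the first slice of $Q_{j+1}$. The lemma follows by continuity in $t^*$.
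\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Fix $N$ and $T_*<\delta$ as in Lemma \ref{boot}, and let $t^*<\min\{T,T_*\}$. We show that the crease cannot open, and that this limits $t^*$.

The initial surface lies in the convex set $\{\varrho^2+2|z|/N\le1\}$, and so does every $\Gamma_t$. Fix $j$ and let $J\ge j$. At $m=r_j$ we have $z\ge s_j/C$, and hence $\varrho\le1-s_j/(CN)$. At the equator, \eqref{centre} gives
\[
\varrho(0,t)\ge\varrho(0,0)-\int_0^tV(0,t')\dd t'\ge1-C\bar s-C\sqrt{\lambda_J}.
\]
The right hand side tends to $1$ as $J\to\infty$, while $s_j$ does not depend on $J$. Since $\varrho_s=-\sin\theta$ and $\theta_s\le H$, it follows for all large $J$ and all $t\le t^*$ that
\[
\frac1{CN}\le\int_{R_j(t)}H\dd s\le C\sum_{i\ge j}\frac{s_i}{\lambda_i}\sup_{Q_i(t)}V.
\]
We take the norm in $L^2(0,t^*)$ and use $P_i\le C\lambda_i$. This gives
\[
\frac{\sqrt{t^*}}N\le C\sum_{i\ge j}\frac{s_i}{\sqrt{\lambda_i}}=C\sum_{i\ge j}\sqrt{\tau_i}\le C\sqrt{\tau_j}.
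\]
We have $\tau_j=r_j^{4/p}$ for $j\le J$. Choosing first $j$ and then $J$ large, we obtain $t^*\le T_*/2$. As $t^*<\min\{T,T_*\}$ was arbitrary, $T\le T_*/2<\delta$.

Outside the thin band $R_0(t)$, the surface changes by at most $C_NT_*$ in $C^1$. Inside it, $|\theta|\le C/N$. This proves (i) if $N$ is large and $T_*$ is small.

By Lemma \ref{reg}, $|h|$ is unbounded. By (B2) and (B4), $|h|$ and $c$ are bounded on each $Q_j$ and outside $R_0$, uniformly in $t^*$. Hence infinitely many $t_j$ occur before $T$, and $a(t)\to0$ by \eqref{centre}. So $c\to\infty$ at the equator. Finally, $|z|\le Cs_j$ on $R_j$ and $s_j\to0$, which completes (ii).
\end{proof}

\appendix
\section{Appendix}

\subsection{A Hardy Inequality}

\begin{lemma}\label{hardy}
Let $0<\gamma<1$, $s_*>0$ and $b\in\{0,1\}$. Put $w(s)=b+(1-b)s/s_*$ for $0\le s\le s_*$ and $w(s)=(s/s_*)^{-\gamma}$ for $s\ge s_*$. For every $l>0$ and $V\in C^1([0,l])$,
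\[
-\int_0^lw'(V^2)_s\dd s\le\frac{4\gamma}{1+\gamma}\int_0^lwV_s^2\dd s+\frac2{s_*}V(0)^2.
\]
Note that $4\gamma/(1+\gamma)<2$.
\end{lemma}

\begin{proof}
We may assume $s_*=1$. The case $l\le1$ is immediate. For $l>1$ let $Y=\int_1^ls^{-\gamma-1}(V^2)_s$ and $U=(1+\gamma)\int_1^ls^{-\gamma-2}V^2$. Integration by parts gives $U\le Y+V(1)^2$. Young's inequality gives $2Y\le U+\frac4{1+\gamma}\int_1^lwV_s^2$. Hence the left hand side of the claim equals
\[
(1-b)\big(V(0)^2-V(1)^2\big)+\gamma Y\le(1-b)V(0)^2+(\gamma+b-1)V(1)^2+\frac{4\gamma}{1+\gamma}\int_1^lwV_s^2.
\]
This settles $b=0$. For $b=1$, use $V(1)^2\le2V(0)^2+2\int_0^1V_s^2$ and $2\gamma\le4\gamma/(1+\gamma)$.
\end{proof}

\subsection{Known Results for Convex Bodies}

\begin{proposition}\label{facts}
\mbox{}
\begin{enumerate}
\item[(i)] A convex body in $\R^{d+1}$ of mean width $2w$ has surface area at most $|S^d|w^d$.
\item[(ii)] A planar convex body of area $\mathcal A$ and minimal width $b$ has a chord of length at least $b$ in every direction. Consequently, its diameter is at most $2\mathcal A/b$.
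\item[(iii)] The boundary of any planar convex body has a unique evolution by curve shortening flow, which is smooth for positive times. Along it, $L^2/\mathcal A$ is non-increasing and tends to $4\pi$ at extinction.
\end{enumerate}
\end{proposition}

Part (i) follows from the Aleksandrov--Fenchel inequalities \cite[Chapter 7]{Sch}. Part (ii) holds because there are parallel supporting lines at the ends of a longest chord in a given direction. For (iii), see \cite{An} for non-smooth initial curves, \cite{Ga} for the monotonicity and \cite{GH} for the limit.

\end{document}
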